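# Golden-rule lifetime of flat-band quantum scars at arbitrary system size

Claude

*Autonomous unpublished manuscript*

**Abstract.** Compact localized states (CLSs) on a flat band generate exponentially many quantum many-body scars (QMBSs). Their slow thermalization under a weak perturbation has been seen numerically in saw-tooth chains of a few unit cells. We prove it for every system size, filling and dimension $d$. The tool is a sum rule in a parameter that leaves the scars unchanged, such as the on-site energy of the sites connecting the CLSs. For most values of this parameter, local observables withstand any local perturbation of strength $\lambda$ up to a time of order $\lambda^{-2/(d+1)}$. This is the square of the Lin–Chandran–Motrunich bound, and no many-body gap is assumed. The exponent is attained by a static chain for $d=1$ and by driven lattices for $d\ge2$. For the saw-tooth chain in a linear potential of slope $\mu$, we bound the averaged logarithm of the $N$-particle fidelity by an explicit multiple of $\mu^2Nt$, independently of the interaction. The return probability therefore revives for $N\ll1/|\mu|$, and local revivals persist in the thermodynamic limit at small nonzero filling.

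## I. Introduction

An isolated many-body system is expected to relax to equilibrium, as expressed by the eigenstate thermalization hypothesis [1,2]. QMBSs are exceptions to this expectation. They are weakly entangled eigenstates inside an otherwise thermal spectrum, and they were first noticed through the revivals of Rydberg atom arrays [3,4]. Frustrated and flat-band lattices supply many exact examples, because destructive interference keeps the particles apart [5–7].

Kuno, Mizoguchi and Hatsugai [8] studied such states in an interacting saw-tooth chain under a weak linear potential. For five unit cells and four particles, they found numerically that the return probability revives almost completely. They suggested that generic perturbations and higher dimensions behave similarly, and they left the dynamics of large systems open.

There are several rigorous approaches to perturbed scars. Lin, Chandran and Motrunich [9] proved that an exact scar survives for a time of order $\lambda^{-1/(d+1)}$, and asked whether golden-rule arguments can be extended to this problem. For the tilted chain, their time is much shorter than one revival period. Mao, Sun and You [10] reported a bound $\lambda^{-1/d}$ for scar towers with a restricted spectrum-generating algebra. Much longer times are known in the presence of a large energy scale, a gap or metastability [11–13], but a scar that is resonant with its surroundings need not have any of these.

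In this work we obtain golden-rule bounds without expanding the dynamics in $\lambda$. The price is that we exclude a small fraction of the values of one parameter $\Delta$, on which the scars do not depend. The results are as follows.

(i) In the model of Ref. [8], the revivals persist far beyond numerically accessible sizes, at any interaction strength. For local observables they persist in the thermodynamic limit.

(ii) For any local perturbation in any dimension, every state in the scar subspace survives locally up to a time of order $\lambda^{-2/(d+1)}$. The exponent is twice that of Ref. [9]. It equals that of Ref. [10] for $d=1$ and exceeds it for all $d\ge2$.

(iii) The exponent $2/(d+1)$ cannot be increased under our assumptions.

Sections II and III define the model and its scars. Section IV states the sum rule. Section V treats the linear potential and Sec. VI treats generic perturbations. Section VII concludes, and the proofs are in Appendices A–E.

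## II. Model

All Hamiltonians below have the form

$$H=H_0+\Delta W+\lambda V. \tag{1}$$

The main example is the spinless-fermion saw-tooth chain of Ref. [8], with $L$ cells and sites $A,B,C,D$ in each cell. Here $W=\sum_j n_{j,A}$ and $H_0=\sum_j(h_j+k_j)$, where

$$\begin{aligned}h_j={}&2J(n_{j,B}+n_{j,C}+n_{j,D})+\sqrt2J\,(f^\dagger_{j,B}f_{j,C}+f^\dagger_{j,C}f_{j,D}+\mathrm{h.c.})\\&+V_0\,n_{j,C}(n_{j,B}+n_{j,D}),\end{aligned} \tag{2}$$

$$\begin{aligned}k_j={}&J\big[f^\dagger_{j,A}(\sqrt2f_{j,B}+f_{j,C})+f^\dagger_{j+1,A}(f_{j,C}+\sqrt2f_{j,D})+\mathrm{h.c.}\big]\\&+V_0\big[n_{j,A}(n_{j,B}+n_{j,C})+n_{j+1,A}(n_{j,C}+n_{j,D})\big].\end{aligned} \tag{3}$$

We take $J>0$ and open boundaries, and drop terms that leave the chain. The term $h_j$ acts on the trimer $BCD$, and $k_j$ couples the trimer to two connecting $A$ sites. The flat band lies at zero energy, so $\Delta$ is the on-site energy of the $A$ sites measured from it.

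Up to a constant, the linear potential of Ref. [8] is

$$V_p=\sum_j\big[4j\,n_{j,A}+(4j+1)n_{j,B}+(4j+2)n_{j,C}+(4j+3)n_{j,D}\big]. \tag{4}$$

When $V=V_p$ we write $\mu$ for $\lambda$.

We fix an interval $I$ of length $|I|$ and denote the average over $\Delta\in I$ by an overline. Our bounds do not depend on the position of $I$. By Markov's inequality, a nonnegative quantity exceeds $1/\epsilon$ times its average on at most a fraction $\epsilon$ of $I$. This is what we mean by "most values of $\Delta$".

## III. Many-body states from CLSs

The one-particle levels of $h_j$ are $0$, $2J$ and $4J$. The lowest is the CLS

$$L_j^\dagger=\tfrac12\big(-f^\dagger_{j,B}+\sqrt2f^\dagger_{j,C}-f^\dagger_{j,D}\big), \tag{5}$$

whose hopping amplitudes onto both $A$ sites cancel. Let $\mathcal S$ be the $2^L$-dimensional Fock space of the CLSs. Every $h_j$, every $k_j$ and $W$ annihilate $\mathcal S$. Thus $\mathcal S$ consists of zero-energy eigenstates for all $\Delta$ and $V_0$ [7,8].

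For $\Delta<0$ these states lie deep inside the spectrum. Placing $N$ particles on $A$ sites gives mean energy $N\Delta$. Placing them in the top levels of $N$ different trimers gives $4JN$.

## IV. A sum rule for the decay

Changing $\Delta$ moves the states with occupied $A$ sites relative to the scars. A given decay channel should therefore be resonant only in a narrow range of $\Delta$. The following statement makes this exact for any number of interacting channels.

**Lemma.** Let $G(s)$ be a piecewise continuous Hermitian matrix. Let $W\ge0$ have no eigenvalue in $(0,1)$, and let $U_\Delta(t,s)$ be the propagator of $G+\Delta W$. Let $\xi(s)$ be piecewise continuous, independent of $\Delta$ and orthogonal to $\ker W$. Then

$$\int_{\mathbb R}d\Delta\,\Big\|\int_0^tU_\Delta(t,s)\xi(s)\,ds\Big\|^2\le2\pi M,\qquad M=\int_0^t\|\xi(s)\|^2ds. \tag{6}$$

Suppose also that $\xi=(G-i\partial_s)\phi$ for a normalized, $\Delta$-independent $\phi(s)\in\ker W$. Then $\psi(t)=U_\Delta(t,0)\phi(0)$ satisfies

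$$\int_{\mathbb R}d\Delta\,\|\psi(t)-\phi(t)\|^2\le2\pi M,\qquad-\int_{\mathbb R}d\Delta\,\ln|\langle\phi(t)|\psi(t)\rangle|^2\le2\pi M. \tag{7}$$

The right-hand sides grow linearly in $t$, as in the golden rule, whereas the triangle inequality gives quadratic growth. The matrix $G$ is arbitrary, so it may contain the interaction and the perturbation itself. The constant is sharp, since for $G=0$ and $W=1$ Eq. (6) is Plancherel's identity.

The analytic mechanism is not new. Equation (6) is a time-dependent form of spectral averaging [14,15]. The logarithmic bound is a trace inequality of the kind used by Denisov for evolution equations with a spectral parameter [16]. Appendix A gives a proof in the form we need. Our contribution is its application to extensive perturbations of many-body scars.

## V. Saw-tooth chain in the linear potential

### A. Return probability

Define $\theta\in(0,\pi)$ by $\cot\theta=\mu/2J$. The lowest level of a tilted trimer is the dressed CLS

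$$\tilde L_j^\dagger=-\frac{1+\cos\theta}{2}f^\dagger_{j,B}+\frac{\sin\theta}{\sqrt2}f^\dagger_{j,C}-\frac{1-\cos\theta}{2}f^\dagger_{j,D}, \tag{8}$$

with energy $\varepsilon_j=\varepsilon_0+4\mu j$. Let $\phi(0)$ be any normalized $N$-particle state of the modes $\tilde L_j$. We compare

$$\psi(t)=e^{-iHt}\phi(0)\quad\text{with}\quad\phi(t)=e^{-it\sum_j\varepsilon_j\tilde L_j^\dagger\tilde L_j}\phi(0).$$

Up to a phase, $\phi(t)$ has period $t_B=\pi/(2|\mu|)$.

**Theorem 1.** For all $L$, $N$, $V_0$, $\mu$ and $t\ge0$,

$$-\overline{\ln|\langle\phi(t)|\psi(t)\rangle|^2}\le\frac{\pi\mu^2Nt}{|I|}. \tag{9}$$

For every normalized $N$-particle state $\chi\in\mathcal S$ of the undressed CLSs, and every integer $n\ge1$,

$$\overline{1-|\langle\chi|e^{-iHnt_B}|\chi\rangle|^2}\le\frac{\pi^2n|\mu|N}{|I|}+\frac{\mu^2N}{J^2}. \tag{10}$$

Equation (10) applies in particular to the equal superposition of CLS configurations used as the initial state in Ref. [8]. For $|I|\sim J$, the $n$th revival is almost complete for most $\Delta$ whenever $N\ll J/(n|\mu|)$. Equation (9) remains informative as $N\to\infty$: the fidelity per particle stays near one for $t\ll|I|/\mu^2$.

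### B. Revivals in the thermodynamic limit

At fixed filling, the relevant quantities are local observables. Write

$$\delta O(t)=\langle\psi(t)|O|\psi(t)\rangle-\langle\phi(t)|O|\phi(t)\rangle.$$

Throughout, $O$ has norm at most one, has even fermion parity and acts on a fixed finite set of cells.

**Theorem 2.** There is a velocity $v$, equal to an absolute constant times $J$, such that

$$\Big(\overline{|\delta O(t)|^2}\Big)^{1/2}\le2|\mu|\sqrt{\frac{\pi N_\Omega t}{|I|}}+\frac{c|\mu|}{J}. \tag{11}$$

Here $N_\Omega$ is the mean number of particles that $\phi(0)$ has in the cells within distance $vt$ of $O$. The constant $c$ depends only on the size of the support of $O$.

As an example, fix an integer $\ell\ge2$ and take

$$\phi(0)=\prod_m\frac{\tilde L^\dagger_{m\ell}+\tilde L^\dagger_{m\ell+1}}{\sqrt2}|0\rangle,$$

which has $\nu=1/\ell$ particles per cell. On any of these pairs of cells, $O=\tilde L_j^\dagger\tilde L_{j+1}+\mathrm{h.c.}$ has expectation $\cos4\mu t$ in $\phi(t)$. Since $N_\Omega\le2\nu vt+O(1)$, the root-mean-square error for $t\le nt_B$ is at most

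$$\pi n\sqrt{2\pi\nu v/|I|}+o(1)\qquad(\mu\to0), \tag{12}$$

uniformly in $L$ and $V_0$. Hence a number of revivals of order $\sqrt{|I|/(\nu J)}$ survives in arbitrarily long chains. This is a many-body statement, because the number of particles in the light cone diverges as $\mu\to0$.

Theorems 1 and 2 are proved in Appendix B.

## VI. Generic perturbations in any dimension

### A. Setting

Consider finite-dimensional cells on a finite set $\Lambda\subset\mathbb Z^d$, with distances in the maximum norm. For fermions, all operators are taken to be even. For a cell $x$, let $X$ be the set of cells within distance $r$ of $x$. In Eq. (1) we take $|\lambda|\le1$ and

$$H_0=\sum_jh_j+\sum_xk_x,\qquad V=\sum_xV_x,\qquad W=\sum_jw_j.$$

All terms are Hermitian. The terms $h_j$ and $w_j$ act on cell $j$. The terms $k_x$ and $V_x$ act on $X$, with $\|k_x\|\le\kappa$ and $\|V_x\|\le1$.

Let $e_j$ project onto $\ker w_j$, and assume $w_j\ge1-e_j$. The scar subspace $\mathcal S$ is the range of $P=\prod_jp_j$, where $p_j\le e_j$ is a projector on cell $j$. We write $p_X=\prod_{j\in X}p_j$, and similarly $e_X$. We assume one of two conditions.

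(a) $e_j=p_j$ and $H_0\mathcal S\subset\mathcal S$. In this case $H_0$ and $V$ may depend piecewise continuously on time.

(b) $H_0$ and $V$ are static, and for some $\gamma>0$,

$$[h_j,e_j]=0,\quad h_jp_j=0,\quad h_je_j\ge\gamma(e_j-p_j),\quad k_xp_X=0,\quad e_Xk_xe_X=0.$$

Condition (a) covers any product eigenstate of any local Hamiltonian. It also covers any scar subspace built from CLSs in separate cells, with $\Delta$ the detuning of the remaining orbitals.

Condition (b) holds for the saw-tooth chain with $V_0\ge0$. There $e_j=1-n_{j,A}$ and $\gamma=2J$, and $p_j$ projects onto the empty cell and the cell holding only its CLS. It also holds in $d$ dimensions, with an $A$ site on each vertex of $\mathbb Z^d$ and a trimer on each edge. The gap $\gamma$ belongs to an isolated cell, and no gap of $H_0+\Delta W$ is assumed.

### B. Slow thermalization

Let $\phi(0)\in\mathcal S$ be any normalized state, however entangled. Let $\psi(t)$ be its evolution under $H$, and $\phi(t)$ its evolution under $P(H_0+\lambda V)P$.

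**Theorem 3.** Under (a) or (b),

$$\Big(\overline{|\delta O(t)|^2}\Big)^{1/2}\le c|\lambda|(1+t)^{(d+1)/2}, \tag{13}$$

$$\Big(\overline{\sup_{t\le T}|\delta O(t)|^2}\Big)^{1/2}\le c|\lambda|(1+T)^{(d+1)/2}\ln(2+T). \tag{14}$$

The constant depends only on $d$, $r$, $\kappa$, $|I|$, the size of the support of $O$ and, under (b), $\gamma$. Under (a) we also have

$$-\overline{\ln|\langle\phi(t)|\psi(t)\rangle|^2}\le2\pi(4r+1)^d\,\frac{\lambda^2|\Lambda|t}{|I|}. \tag{15}$$

The proof is in Appendix C. For a product eigenstate, $\phi(t)$ is stationary. Under (b), $\phi(t)$ changes a local observable by at most $c|\lambda|t$, so it can be replaced by $\phi(0)$ in Eqs. (13) and (14). In both cases the scar itself survives up to

$$t_*\sim|\lambda|^{-2/(d+1)}. \tag{16}$$

The exponent has a simple interpretation, which the proof does not use. Defects nucleate at a rate $\lambda^2$ per cell, and each can affect a volume $t^d$. A given point is therefore reached with probability $\lambda^2t^{d+1}$, as in Avrami's theory of nucleation and growth [17]. Ballistic erosion of a scar has also been derived in a random circuit [18].

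### C. Optimality of the exponent

For $d=1$, take flat-band orbitals $a_j$, mobile orbitals $b_j$ and a spin on each bond, with

$$H=-\frac12\sum_j(b^\dagger_{j+1}\sigma^x_jb_j+\mathrm{h.c.})+\Delta\sum_jb_j^\dagger b_j+\lambda\sum_j(a_j^\dagger b_j+\mathrm{h.c.}). \tag{17}$$

Condition (a) holds with $p_j=1-b_j^\dagger b_j$. We start from the scar with every $a_j$ filled, every $b_j$ empty and every $\sigma_j^z=1$. The projected evolution leaves this state unchanged.

**Theorem 4.**

(1) For the chain (17) on the cells $-L,\dots,L$, every $|\Delta|<1$ and every $\tau>0$,

$$\limsup_{\lambda\downarrow0}\ \limsup_{L\to\infty}\ |\langle\sigma_0^z(\tau/\lambda)\rangle|\le e^{-2D(\tau)}, \tag{18}$$

where $D(\tau)>0$ and $D(\tau)\to\infty$ as $\tau\to\infty$.

(2) For $d\ge2$ and $\tau>0$, there is a family of time-dependent models obeying (a), with fixed $r$ and $\kappa$ and with $\lambda\to0$, that has the following property. At $t=(d+1)(\tau/\lambda^2)^{1/(d+1)}$, a one-qubit observable satisfies $|\delta O(t)|\to1-e^{-\pi\tau}$ for every $|\Delta|\le1$.

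In both cases the scar is lost on the time scale (16) throughout an interval of $\Delta$. The proofs are in Appendices D and E.

## VII. Conclusion

We have shown that the slow thermalization of flat-band scars is not a finite-size effect. For most values of an on-site energy, the scar subspace survives any local perturbation for a time of order $\lambda^{-2/(d+1)}$, and this exponent is optimal in the class considered. In the tilted saw-tooth chain, the same method controls the revivals with constants independent of the interaction.

Three limitations remain. First, the exceptional values of $\Delta$ are not identified, and they may depend on $\lambda$, the time, the system size, the state and the observable. Second, the results are dynamical, and do not assert that exact scar eigenstates persist in large perturbed systems. Third, we give no upper bound on the lifetime in the saw-tooth chain itself, and for $d\ge2$ we have no static example of fixed local dimension that attains Eq. (16).

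## Appendix A: Proof of the sum rule

We use one standard fact. Let $u$ be analytic in the lower half-plane and continuous up to the real axis, with $|u|\le1$. Then $\ln|u|$ is bounded above by the Poisson integral of its boundary values [19]. At the point $-i\eta$ this reads

$$-\eta\ln|u(-i\eta)|\ge-\frac1\pi\int d\Delta\,\frac{\eta^2\ln|u(\Delta)|}{\Delta^2+\eta^2}.$$

Letting $\eta\to\infty$ and using monotone convergence, we obtain

$$|u(-i\eta)|\ge1-M/\eta\ \text{ for all }\eta>0\quad\Longrightarrow\quad-\int d\Delta\,\ln|u(\Delta)|\le\pi M. \tag{A1}$$

For $z=\Delta-i\eta$ with $\eta\ge0$, let $y_z$ solve

$$i\dot y=(G+zW)y+\xi,\qquad y(0)=0.$$

For real $z$, $\|y_z(t)\|$ is the norm appearing in Eq. (6). Define

$$\Phi(z)=i\int_0^t\langle\xi|y_z\rangle\,ds,\qquad Z=\int_0^t\langle y_z|W|y_z\rangle\,ds.$$

The function $\Phi$ extends to an entire function of $z$. Integrating $d\|y_z\|^2/ds$ gives

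$$2\,\mathrm{Re}\,\Phi(z)=\|y_z(t)\|^2+2\eta Z\ge0. \tag{A2}$$

Since $\xi\perp\ker W$ and $W\ge1$ on $(\ker W)^\perp$, the Cauchy–Schwarz inequality gives $|\Phi|\le\sqrt{MZ}$. Equation (A2) gives $\eta Z\le|\Phi|$. Together these imply

$$|\Phi(z)|\le M/\eta. \tag{A3}$$

Now apply Eq. (A1) to $u=e^{-\Phi}$. On the real axis $-\ln|u|=\|y_\Delta(t)\|^2/2$, which proves Eq. (6).

For Eq. (7), note that $W\phi=0$. Hence $\psi_z=\phi+y_z$ solves $i\dot\psi_z=(G+zW)\psi_z$. The first inequality in Eq. (7) is therefore Eq. (6).

For $\eta\ge0$ this evolution is a contraction, so $u(z)=\langle\phi(t)|\psi_z(t)\rangle$ obeys $|u|\le1$. Moreover,

$$i\partial_s\langle\phi|\psi_z\rangle=\langle\xi|\psi_z\rangle=\langle\xi|y_z\rangle,$$

so $u=1-\Phi$. Equations (A3) and (A1) give the second inequality. ∎

## Appendix B: Proofs for the linear potential

*The leakage.* The one-particle matrix of a tilted trimer is

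$$2J+\mu(4j+2)+2JS^x-\mu S^z,$$

where $S^{x,y,z}$ are the spin-1 matrices in the basis $B,C,D$. Its lowest eigenvector is Eq. (8), with $\varepsilon_j=2J-\sqrt{4J^2+\mu^2}+\mu(4j+2)$.

In $\phi(t)$ the $A$ sites are empty and each trimer holds at most one particle, so every interaction term annihilates $\phi(t)$. Inserting Eq. (8) into Eq. (3), we find

$$(H-i\partial_t)\phi=\sum_jK_j\phi,\qquad K_j=(a_-f^\dagger_{j,A}+a_+f^\dagger_{j+1,A})\tilde L_j,$$

where $a_\pm=J(\sin\theta-1\pm\cos\theta)/\sqrt2$. Since $1-\sin\theta\le|\cos\theta|$,

$$|a_+|+|a_-|=\sqrt2J|\cos\theta|\le|\mu|/\sqrt2.$$

States with different $A$ sites occupied are orthogonal. For any set $\Omega$ of cells, the Cauchy–Schwarz inequality on each $A$ site therefore gives

$$\Big\|\sum_{j\in\Omega}K_j\phi\Big\|^2\le(|a_+|+|a_-|)^2\sum_{j\in\Omega}\|\tilde L_j\phi\|^2\le\frac{\mu^2}{2}N_\Omega. \tag{B1}$$

Here $N_\Omega=\sum_{j\in\Omega}\|\tilde L_j\phi\|^2$ is constant in time. The vector $\sum_jK_j\phi$ does not depend on $\Delta$ and has exactly one particle on the $A$ sites, so the Lemma applies.

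*Theorem 1.* Take $\Omega$ to be the whole chain. Equation (7) gives Eq. (9), and also

$$\overline{\|\psi(t)-\phi(t)\|^2}\le\pi\mu^2Nt/|I|. \tag{B2}$$

The rotation $\mathcal R$ that maps each $L_j$ to $\tilde L_j$ is generated by the second-quantized operator $\sum_jS_j^y$. Its angle has magnitude $\arctan(|\mu|/2J)$.

For $\chi\in\mathcal S$, the vectors $S_j^y\chi$ are mutually orthogonal, because each has exactly one excited trimer. Also $\|S^y_j\chi\|^2=\|L_j\chi\|^2/2$. Hence

$$\|(\mathcal R-1)\chi\|\le\frac{|\mu|}{J}\sqrt{N/8}.$$

Choose $\phi(0)=\mathcal R\chi$. Then $\phi(nt_B)=e^{i\alpha}\phi(0)$ for some phase $\alpha$, and

$$\|e^{-iHnt_B}\chi-e^{i\alpha}\chi\|\le\|\psi(nt_B)-\phi(nt_B)\|+\frac{|\mu|}{J}\sqrt{N/2}.$$

The square of the left side is at least $1-|\langle\chi|e^{-iHnt_B}|\chi\rangle|^2$. Using $(a+b)^2\le2a^2+2b^2$ and Eq. (B2) gives Eq. (10). ∎

*Locality.* We use the Lieb–Robinson bound [20] in its form for time-dependent spin and fermion systems [21,22]. For bounded finite-range interactions and arbitrary on-cell terms,

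$$\|[O(t,s),Q]\|\le c\|Q\|\,e^{v(t-s)-\mathrm{dist}(O,Q)}. \tag{B3}$$

Here $O(t,s)=U(t,s)^\dagger OU(t,s)$, and $Q$ is an even operator of bounded support. The constants do not depend on the volume, the local dimension or the on-cell terms.

Let $U'$ be the propagator of another Hamiltonian $H'$. Duhamel's formula gives

$$\|U^\dagger OU-U'^\dagger OU'\|\le\int_0^tds\,\|[H-H',O(t,s)]\|. \tag{B4}$$

*Theorem 2.* All density terms of the saw-tooth chain commute with each other. In their interaction picture, local operators keep their norms, and their supports grow by at most one cell on each side. Equation (B3) therefore holds with $v$ an absolute constant times $J$, for all $V_0$, $\mu$ and $\Delta$.

Let $\Omega$ be the set of cells within distance $vt$ of $O$, and put

$$H'=H-\sum_{j\notin\Omega}(K_j+K_j^\dagger).$$

By Eqs. (B3) and (B4), replacing $H$ by $H'$ changes $\langle O\rangle$ by at most $c|\mu|/J$.

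Since $K_j^\dagger\phi=0$, we have $(H'-i\partial_s)\phi=\sum_{j\in\Omega}K_j\phi$. By Eqs. (7) and (B1), the state $\psi'$ evolved with $H'$ satisfies

$$\overline{\|\psi'(t)-\phi(t)\|^2}\le\pi\mu^2N_\Omega t/|I|.$$

The expectations of $O$ in $\psi'$ and $\phi$ differ by at most $2\|\psi'-\phi\|$. This proves Eq. (11). ∎

## Appendix C: Proof for generic perturbations

*Step 1: truncation.* Write $V=V_\parallel+\sum_xV_x^\perp$, where

$$V_\parallel=\sum_xp_XV_xp_X,\qquad V^\perp_x=V_x-p_XV_xp_X.$$

Then $i\dot\phi=(H_0+\lambda V_\parallel)\phi$ and $V_x^\perp\phi=(1-p_X)V_x\phi$.

Let $\Omega$ be the set of cells within distance $2vt$ of $O$, so that $|\Omega|\le c(1+t)^d$. Define

$$G=H_0+\lambda V_\parallel+\lambda V_\Omega^\perp,\qquad V_\Omega^\perp=\sum_{x\in\Omega}V_x^\perp.$$

Let $U_\Delta$ be the propagator of $G+\Delta W$, and $\psi'(s)=U_\Delta(s,0)\phi(0)$. By Eqs. (B3) and (B4), replacing $\psi$ by $\psi'$ changes $\langle O\rangle$ by at most

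$$c|\lambda|e^{vt}\sum_{x\notin\Omega}e^{-\mathrm{dist}(x,O)}\le c|\lambda|.$$

Thus

$$|\delta O(t)|\le c|\lambda|+2\|\psi'(t)-\phi(t)\|. \tag{C1}$$

*Step 2: orthogonality.* Suppose an operator supported on a set $X$ maps $\phi$ to a vector $u$ with $Pu=0$. Then $p_Xu=0$, while $p_ju=u$ for $j\notin X$. Two such vectors with disjoint supports are orthogonal.

If each of $m$ vectors of norm at most $b$ is non-orthogonal to at most $q$ of them, then

$$\Big\|\sum u\Big\|^2\le qmb^2. \tag{C2}$$

In particular, $\|V_\Omega^\perp\phi\|^2\le(4r+1)^d|\Omega|$ for every normalized $\phi\in\mathcal S$.

*Step 3: condition (a).* Here $\ker W=\mathcal S$, so the Lemma applies with $\xi=\lambda V_\Omega^\perp\phi$. It gives

$$\overline{\|\psi'(t)-\phi(t)\|^2}\le c\lambda^2|\Omega|t.$$

With Eq. (C1), this proves Eq. (13). Taking $\Omega=\Lambda$ in the logarithmic inequality proves Eq. (15).

*Step 4: condition (b).* Now $V_\Omega^\perp\phi$ can have a component in $\ker W$. We remove it with a first-order local dressing of Schrieffer–Wolff type [23].

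On the range of $e_X-p_X$, the operator $h_X=\sum_{j\in X}h_j$ is at least $\gamma$. We may therefore define

$$Y_x=h_X^{-1}(e_X-p_X)V_xp_X,\qquad Y=\sum_{x\in\Omega}Y_x.$$

Then $\|Y_x\|\le1/\gamma$, $WY\phi=0$ and

$$\sum_jh_jY_x\phi=(e_X-p_X)V_x\phi.$$

Put $\varphi=(1-\lambda Y)\phi$. Using $H_0\phi=0$ and $i\dot\phi=\lambda V_\parallel\phi$, we obtain

$$(G+\Delta W-i\partial_s)\varphi=\lambda\zeta+\lambda^2\rho, \tag{C3}$$

where

$$\zeta=\sum_{x\in\Omega}\Big[(1-e_X)V_x-\sum_{x'}k_{x'}Y_x\Big]\phi,\qquad\rho=-[V_\parallel,Y]\phi-V_\Omega^\perp Y\phi.$$

Both vectors are independent of $\Delta$.

Since $e_{X'}k_{x'}e_{X'}=0$, each summand of $\zeta$ is orthogonal to $\ker W$. Since $k_{x'}p_{X'}=0$, only sets $X'$ that meet $X$ contribute to the inner sum. Step 2 now gives

$$\|\zeta\|^2\le c|\Omega|,\qquad\|Y\phi\|^2\le c|\Omega|.$$

Next we show that $\|\rho\|\le c|\Omega|$. The commutator $[V_\parallel,Y]$ is a sum of at most $c|\Omega|$ bounded terms. The same is true of the part of $V_\Omega^\perp Y\phi=\sum_{x,x'}V_x^\perp Y_{x'}\phi$ in which $X$ and $X'$ overlap.

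Each remaining term is annihilated by both $p_X$ and $p_{X'}$, and is fixed by every $p_j$ with $j\notin X\cup X'$. It is therefore orthogonal to the term of another disjoint pair unless both sets of that pair meet $X\cup X'$. There are at most $4(4r+1)^{2d}$ such pairs. Equation (C2) with $m\le|\Omega|^2$ completes the bound on $\rho$.

Duhamel's formula for Eq. (C3) now gives

$$\|\psi'(t)-\phi(t)\|\le c|\lambda||\Omega|^{1/2}+|\lambda|\Big\|\int_0^tU_\Delta(t,s)\zeta(s)\,ds\Big\|+c\lambda^2|\Omega|t.$$

Apply Eq. (6) to the middle term. With $\epsilon=|\lambda|(1+t)^{(d+1)/2}$, the root-mean-square of $\delta O$ is at most $c(\epsilon+\epsilon^2)$. It is also at most 2, so Eq. (13) follows.

*Step 5: uniformity in time.* Choose $\Omega$ for the final time $T$. Only the Duhamel integral needs a further estimate, for which we use the Rademacher–Menshov argument. Let $\xi$ denote $\lambda V_\Omega^\perp\phi$ under (a) and $\lambda\zeta$ under (b).

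Bisect $[0,T]$ repeatedly until the pieces have length at most one. This takes $O(\ln(2+T))$ levels. At level $l$, define

$$\Sigma_l^2=\sum_{\text{pieces}}\Big\|\int_{\text{piece}}U_\Delta(0,s)\xi(s)\,ds\Big\|^2.$$

Applying Eq. (6) to each piece gives $\overline{\Sigma_l^2}\le c\lambda^2|\Omega|T$.

Every interval $[0,t]$ is a union of at most one piece per level and a remainder of length at most one. The Duhamel integral is thus bounded, for all $t\le T$, by $\sum_l\Sigma_l+\sup_s\|\xi(s)\|$. The triangle inequality in $L^2(I)$ gives Eq. (14). ∎

## Appendix D: The static chain

Let $N_{>j}$ count all fermions to the right of bond $j$. The gauge transformation $\prod_j(\sigma_j^x)^{N_{>j}}$ removes the spins from Eq. (17) and maps $\sigma_0^z$ to $\sigma_0^z(-1)^{N_{>0}}$. Hence $|\langle\sigma_0^z\rangle|=|\langle(-1)^{N_{>0}}\rangle|$, evaluated in a freely evolving Slater determinant.

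Let $\nu_i$ be the eigenvalues of its correlation matrix restricted to the cells $j>0$. Since $(1-2\nu)^2\le e^{-4\nu(1-\nu)}$,

$$|\langle\sigma_0^z\rangle|=\prod_i|1-2\nu_i|\le\exp\Big[-2\sum_i\nu_i(1-\nu_i)\Big]. \tag{D1}$$

The full correlation matrix is a projector. The sum in Eq. (D1) is therefore the squared Hilbert–Schmidt norm of its off-diagonal block, which is at least $\sum_{i\le0<j}|\langle b_i^\dagger b_j\rangle|^2$.

As $L\to\infty$, these correlations converge to the Fourier coefficients $\hat m_{j-i}$ of the Rabi occupation

$$m(k)=\frac{\lambda^2}{\omega_k^2}\sin^2\omega_kt,\qquad\omega_k^2=\lambda^2+\frac{(\Delta-\cos k)^2}{4}.$$

By Fatou's lemma and Parseval's identity, the lower limit of the sum is at least

$$\sum_{l\ge1}l|\hat m_l|^2=\frac1{8\pi^2}\iint_{[0,2\pi]^2}dk\,dk'\,\frac{|m(k)-m(k')|^2}{|e^{ik}-e^{ik'}|^2}. \tag{D2}$$

Set $t=\tau/\lambda$ and $k=k_0+2\lambda y/\sin k_0$, where $\cos k_0=\Delta$. As $\lambda\downarrow0$,

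$$m(k)\to m_\tau(y)=\frac{\sin^2(\tau\sqrt{1+y^2})}{1+y^2}.$$

Fatou's lemma bounds the lower limit of Eq. (D2) from below by

$$D(\tau)=\frac1{8\pi^2}\iint_{[-1,1]^2}dy\,dy'\,\frac{|m_\tau(y)-m_\tau(y')|^2}{(y-y')^2}.$$

This is positive because $m_\tau$ is not constant, and Eq. (18) follows.

As $\tau\to\infty$, $m_\tau$ converges weakly in $L^2[-1,1]$ to $1/[2(1+y^2)]$, but it does not converge strongly along any sequence. If $D(\tau)$ stayed bounded along a sequence, then $m_\tau$ would be bounded in the Sobolev space $H^{1/2}[-1,1]$. That space embeds compactly in $L^2[-1,1]$, which is a contradiction. Thus $D(\tau)\to\infty$. ∎

## Appendix E: The driven lattice

Let $T$ be a large integer, $\Lambda=\{1,\dots,T\}^d$ and $\lambda=(\tau/T^{d+1})^{1/2}$. Each cell holds a qubit, with occupation $n_j$ and flip operator $\sigma^x_j$, and an auxiliary qubit. Take $p_j=1-n_j$ and $W=\sum_jn_j$. All qubits start in the state 0.

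For $0\le t\le T$, set

$$H_0(t)=(4t/T-2)W,\qquad V=\sum_j\sigma_j^x.$$

The qubits evolve independently. By the Dyson series, the modulus of each flip amplitude is

$$\lambda\Big|\int_0^Tds\,e^{i[(\Delta-2)s+2s^2/T]}\Big|+O(\lambda^3T^3).$$

For $|\Delta|\le1$, the stationary point lies in $[T/4,3T/4]$. This Fresnel integral therefore has modulus $\sqrt{\pi T/2}+O(1)$. The remainder is negligible, because $\lambda^2T^{5/2}\to0$ for $d\ge2$. The flip probability is thus

$$q=(1+o(1))\,\pi\lambda^2T/2.$$

For $t>T$, set $V=0$ and let $H_0(t)$ generate one layer of controlled-NOT gates per unit time. The first layer copies each $n_j$ to the auxiliary qubit of its cell. Nearest-neighbor gates then add the auxiliary bits modulo two along each coordinate direction in turn.

After at most $dT$ layers, a corner auxiliary qubit holds $\sum_jn_j$ modulo two. The generators have norm at most $\pi$ and commute with every $n_j$. Hence condition (a) holds, and $\Delta W$ does not disturb the gates.

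Let $O$ be the Pauli $Z$ operator of the corner auxiliary qubit. At time $(d+1)T$,

$$\langle O\rangle=(1-2q)^{T^d}\longrightarrow e^{-\pi\tau}.$$

The projected evolution flips no qubit and gives $\langle O\rangle=1$. This proves part (2) of Theorem 4. ∎
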